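\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,booktabs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ub}{\mathbf u}
\newcommand{\ib}{\mathbf i}
\newcommand{\one}{\mathbf 1}

\title{Packing $4$-partite $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $3$-graph $K$, let $\delta(K,n)$ be the least minimum codegree that forces a perfect $K$-packing in a $3$-graph on $n$ vertices. Mycroft found this threshold asymptotically for complete $3$-partite $K$, and asked what happens for complete $4$-partite $K$. We prove that $\delta(K,n)\le 3n/4+o(n)$ for every $4$-partite $K$. If $K$ is complete with class sizes $b_1,\dots,b_4$, then equality holds exactly when the six sums $b_i+b_j$ have a common factor. If instead the differences $b_i-b_j$ have no common factor, and some class has at most a fifth of the vertices, then $\delta(K,n)=2n/3+o(n)$. This answers a question of Mycroft in the negative, and determines the threshold without determining the codegree Tur\'an density of the tetrahedron. We also show that codegree $11n/16+o(n)$ forces an almost-perfect tetrahedron packing.
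\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
A \emph{$k$-graph} is a hypergraph in which every edge has $k$ vertices. Its \emph{minimum codegree} $\delta(H)$ is the largest $d$ such that any $k-1$ vertices lie together in at least $d$ edges. A \emph{$K$-packing} in $H$ is a set of vertex-disjoint copies of $K$, and it is \emph{perfect} when no vertex is left uncovered. For $n$ divisible by $|V(K)|$, we write $\delta(K,n)$ for the least $d$ such that every $k$-graph $H$ of order $n$ with $\delta(H)\ge d$ has a perfect $K$-packing. The complete $3$-graph $K_4^3$ on four vertices is the \emph{tetrahedron}.

\subsection{Packing graphs and $k$-partite $k$-graphs}
For graphs, the Hajnal--Szemer\'edi theorem~\cite{HSz} gives the threshold for cliques. K\"uhn and Osthus~\cite{KO} found it for every graph, up to an additive constant. Their answer involves the chromatic number, the smallest possible size of a colour class, and a greatest common divisor of differences between class sizes. Mycroft~\cite{M} proved an asymptotic analogue for complete $k$-partite $k$-graphs, and Gao, Han and Zhao~\cite{GHZ} studied its error term. These results use the fact that $k$-partite $k$-graphs have Tur\'an density zero.

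\subsection{Packing other hypergraphs: known results}
Few thresholds are known outside this class. Lo and Markstr\"om~\cite{LM2} proved that $\delta(K_4^3,n)=3n/4+o(n)$, matching a construction of Pikhurko~\cite{P}. Independently, Keevash and Mycroft~\cite{KM} found the exact value for large $n$. The threshold is also known for the tetrahedron minus an edge~\cite{LM1,HLTZ}, for the generalised triangle~\cite{BKMM}, and for certain tight cycles of even uniformity~\cite{HLS}. For bounds on large cliques see~\cite{DHLP}.

One obstacle is that we do not know what codegree forces a single tetrahedron. Czygrinow and Nagle~\cite{CN} conjectured that the answer is $n/2+o(n)$. The best upper bound, $0.529n$, comes from a flag algebra computation of Balogh, Clemen and Lidick\'y~\cite{BCL}.

Mycroft~\cite[Section 9.3]{M} proposed the blow-ups of the tetrahedron as the next family to study. A \emph{realisation} of a $3$-graph $K$ is a partition of $V(K)$ into four classes, possibly empty, such that no edge has two vertices in one class. We call $K$ \emph{$4$-partite} if it has a realisation and at least one edge. Let $\sigma(K)\le1/4$ be the least size of a class in any realisation, divided by $|V(K)|$. Let $\gcd(K)$ be the greatest common divisor of the differences between two class sizes of one realisation, taken over all realisations; it is undefined if all these differences vanish. For positive integers $b_1,\dots,b_4$, the \emph{complete} $4$-partite $3$-graph $K(b_1,\dots,b_4)$ has classes of these sizes, and its edges are all triples meeting three classes. It has only one realisation, up to the order of the classes.

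For complete $K$, Mycroft predicted that $\delta(K,n)\le3n/4+o(n)$. He noted a matching lower bound when the class sizes have a common factor or $\gcd(K)=2$. For $\gcd(K)=1$ he asked whether the following construction is asymptotically extremal. Take a set $A$ of just under $\sigma(K)n$ vertices, include all triples meeting $A$, and place the tetrahedron-free $3$-graph of~\cite{CN} on the other vertices. The codegree is $(1+\sigma(K))n/2-o(n)$, printed in~\cite{M} as $(1/2+\sigma(K))n-o(n)$. He observed that a positive answer would imply the Czygrinow--Nagle conjecture.

\subsection{Packing other hypergraphs: new results}
We first confirm the predicted upper bound, without assuming that $K$ is complete.

\begin{theo}\label{main1}
Every $4$-partite $3$-graph $K$ satisfies $\delta(K,n)\le 3n/4+o(n)$.
\end{theo}

Our main theorem treats the case $\gcd(K)=1$. Put
$$\theta(K):=\max\left\{\frac23,\ \frac{7+5\sigma(K)}{12}\right\}.$$
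Then $\theta(K)\le 11/16$ always, and $\theta(K)=2/3$ when $\sigma(K)\le1/5$.

\begin{theo}\label{main2}
Every $4$-partite $3$-graph $K$ with $\gcd(K)=1$ satisfies $\delta(K,n)\le\theta(K)n+o(n)$.
\end{theo}

A construction of Falgas-Ravry and Zhao~\cite{FZ} shows that this is asymptotically sharp whenever $\sigma(K)\le1/5$ and every vertex of $K$ lies in a tetrahedron. For these $K$ the threshold does not depend on $\sigma(K)$, so Mycroft's question has a negative answer with either form of the bound. The threshold is set by the need to cover one badly placed vertex. This differs from the situation for graphs and for complete $k$-partite $k$-graphs, where the obstructions concern space and divisibility.

Our third theorem identifies the complete $3$-graphs for which Theorem~\ref{main1} is sharp. For $K=K(b_1,\dots,b_4)$, let $\gcd^+(K)$ be the greatest common divisor of the six sums $b_i+b_j$ with $i<j$. Thus $\gcd^+(K)>1$ exactly when the $b_i$ have a common factor or all have the same parity.

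\begin{theo}\label{main3}
Every complete $4$-partite $3$-graph $K$ with $\gcd^+(K)=1$ satisfies $\delta(K,n)\le 11n/15+o(n)$.
\end{theo}

With the constructions of Section~\ref{sec:extremal} we obtain the following.

\begin{coro}\label{class}
Let $K$ be a complete $4$-partite $3$-graph.
\begin{enumerate}[(i)]
\item We have $\delta(K,n)=3n/4+o(n)$ if and only if $\gcd^+(K)>1$.
\item If $\gcd(K)=1$ and $\sigma(K)\le1/5$, then $\delta(K,n)=2n/3+o(n)$.
\end{enumerate}
\end{coro}

\begin{table}[ht]
\begin{tabular}{lcc}
\toprule
Complete $4$-partite $K$ & Lower bound & Upper bound\\
\midrule
$\gcd^+(K)>1$ & $3/4$ & $3/4$\\
$\gcd(K)=1$, $\sigma(K)\le 1/5$ & $2/3$ & $2/3$\\
$\gcd(K)=1$, $\sigma(K)>1/5$ & $2/3$ & $(7+5\sigma(K))/12$\\
$\gcd^+(K)=1$, $\gcd(K)>1$ & $2/3$ & $11/15$\\
\bottomrule
\end{tabular}
\medskip
\caption{Asymptotic bounds on $\delta(K,n)/n$.}\label{tab}
\end{table}

Table~\ref{tab} collects these bounds. Asymptotically, its first two rows account for about $95\%$ of all vectors of class sizes. We do not determine the threshold in the last two rows.

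Keevash and Mycroft~\cite{KM} showed that a tetrahedron packing missing only boundedly many vertices is forced by codegree $(3/4-c)n$, for some small $c>0$. If $o(n)$ vertices may be missed, the next theorem gives the explicit bound $11n/16+o(n)$.

\begin{theo}\label{almost}
For every $4$-partite $3$-graph $K$ and $\gamma>0$, every $3$-graph $H$ of sufficiently large order $n$ with $\delta(H)\ge(\theta(K)+\gamma)n$ has a $K$-packing covering all but at most $\gamma n$ vertices.
\end{theo}

The main new ingredient is a method for finding tetrahedra with two vertices in a prescribed small set. Its simplest consequence is the following. By contrast, codegree $2n/3-O(1)$ is needed to put one prescribed vertex in a tetrahedron.

\begin{theo}\label{rooted}
For every $\gamma>0$, in every $3$-graph $H$ of sufficiently large order $n$ with $\delta(H)\ge(7/12+\gamma)n$, every set of at least $\gamma n$ vertices contains two vertices of some tetrahedron.
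\end{theo}

None of the proofs uses a computer or a flag algebra bound.

\subsection{Layout of the paper}
Section~\ref{sec:extremal} gives the lower bounds. In Section~\ref{sec:reduction} we state three lemmas about tetrahedra and deduce the theorems from them. Section~\ref{sec:outline} outlines their proofs. Section~\ref{sec:limits} constructs a limit object, Section~\ref{sec:ingredients} proves two inequalities for it, and Section~\ref{sec:proofs} completes the proofs of the lemmas. Section~\ref{sec:conc} discusses the remaining cases.

\subsection{Notation}
In a $3$-graph $H$, let $N(uv)$ be the set of vertices which form an edge with $u$ and $v$. For an edge $uvw$, let
$$\Ext(uvw):=N(uv)\cap N(uw)\cap N(vw)$$
be the set of vertices extending it to a tetrahedron. If $\delta(H)\ge(1-\alpha)n$, then $|\Ext(e)|\ge(1-3\alpha)n$ for every edge $e$. So if $\alpha<1/3$, every vertex, pair and edge lies in a tetrahedron. We write $\ub_v\in\Z^{V(H)}$ for the unit vector at $v$, and $\one$ for the all-ones vector. The hypothesis $1/n\ll\eps$ means that $n$ is sufficiently large in terms of $\eps$.

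\section{Extremal examples}\label{sec:extremal}

The first construction is Pikhurko's~\cite{P}. Its use for blow-ups was noted in~\cite{M}.

\begin{prop}\label{ex1}
If $K=K(b_1,\dots,b_4)$ has $\gcd^+(K)>1$, then $\delta(K,n)>3n/4-3$.
\end{prop}

\begin{proof}
Let $p$ be a prime dividing $\gcd^+(K)$. Partition $n$ vertices into sets $V_g$, for $g\in\Z_2^2$, each of size at most $n/4+1$ and with $p\nmid|V_0|$. Label the vertices of $V_g$ by $g$, and let the edges be the triples whose labels have nonzero sum. The non-neighbours of a pair, apart from the pair itself, lie in one part. So the minimum codegree is at least $3n/4-3$.

No tetrahedron has three vertices in $V_0$. Nor can it have exactly one, since its other three labels would then be distinct and nonzero, and so would sum to zero. Hence every tetrahedron has zero or two vertices in $V_0$. In a copy of $K$, every transversal of the four classes is a tetrahedron. Therefore each class lies inside or outside $V_0$, and zero or two classes lie inside. Every copy of $K$ thus covers a multiple of $p$ vertices of $V_0$, and there is no perfect packing.
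\end{proof}

The second construction is due to Falgas-Ravry and Zhao~\cite{FZ}.

\begin{prop}\label{ex2}
If every vertex of $K$ lies in a tetrahedron of $K$, then $\delta(K,n)>2n/3-3$.
\end{prop}

\begin{proof}
Take a vertex $v$ and split the other $n-1$ vertices as evenly as possible into three parts. Include each triple consisting of $v$ and two vertices from different parts. Also include each triple which avoids $v$ and meets at most two parts. The minimum codegree is at least $2n/3-3$. No tetrahedron contains $v$, so no copy of $K$ does.
\end{proof}

\section{Reduction to statements about tetrahedra}\label{sec:reduction}

We shall deduce our theorems from three lemmas. The first locates a tetrahedron in prescribed sets.

\begin{lemma}\label{locate}
Suppose that $1/n\ll\eps,\alpha$. Let $H$ be a $3$-graph on $n$ vertices with $\delta(H)\ge(1-\alpha)n$. Let $X$ and $B\subseteq U$ be sets of vertices with
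$$|X|\ge\eps n,\qquad |B|\ge\tfrac85\alpha n,\qquad 3|B|+4|U|\ge\left(\tfrac{84}5\alpha+\eps\right)n.$$
Then $H$ has a tetrahedron $xx'yz$ with $x,x'\in X$, $y\in B$ and $z\in U$.
\end{lemma}

Theorem~\ref{rooted} is the case $B=U=V(H)$, $\alpha=5/12-\gamma$ and $\eps=\gamma$. The other two lemmas exclude divisibility obstructions.

\begin{lemma}\label{odd}
Let $p$ be an odd prime and suppose that $1/n\ll1/p$. Let $H$ be a $3$-graph on $n$ vertices with $\delta(H)\ge11n/15$. If $f:V(H)\to\Z_p$ has the same sum on every tetrahedron, then $f$ is constant.
\end{lemma}

\begin{lemma}\label{link}
Suppose that $1/n\ll\gamma$. Let $H$ be a $3$-graph on $n$ vertices with $\delta(H)\ge(3/4+\gamma)n$. For every nonempty proper subset $A$ of $V(H)$, some edge $e$ is such that $\Ext(e)$ meets both $A$ and its complement.
\end{lemma}

A \emph{homomorphism} $\phi:K\to H$ is a map of vertices which sends edges to edges. Its \emph{index vector} is $\ib(\phi):=\sum_{x\in V(K)}\ub_{\phi(x)}$. Let $L(K,H)$ be the subgroup of $\Z^{V(H)}$ generated by the index vectors. We use the following theorem of Lang~\cite[Theorem 1.1]{L}, stated here for codegree in $3$-graphs.

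\begin{theo}[\cite{L}]\label{lang}
Let $K$ be a $3$-graph on $b$ vertices and let $\delta\in[0,1]$. Suppose that for every $\gamma>0$ and all sufficiently large $n$ divisible by $b$, every $3$-graph $H$ on $n$ vertices with $\delta(H)\ge(\delta+\gamma)n$ has the following properties.
\begin{enumerate}
\item[(S)] The vector $\one$ is a nonnegative real combination of index vectors.
\item[(D)] The vector $\one$ lies in $L(K,H)$.
\item[(C)] For every $v\in V(H)$ there is a homomorphism $\phi:K\to H$ with $|\phi^{-1}(v)|=1$.
\end{enumerate}
Then $\delta(K,n)\le\delta n+o(n)$.
\end{theo}

Lemma~\ref{locate} gives property (S). As in~\cite{KM}, we order the vertices according to a separating hyperplane.

\begin{prop}\label{space}
Let $K$ be a $4$-partite $3$-graph and let $\gamma>0$. Every $3$-graph $H$ of sufficiently large order $n$ with $\delta(H)\ge(\theta(K)+\gamma)n$ has property \textup{(S)}.
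\end{prop}

\begin{proof}
We may assume that $\gamma\le1/10$. Let $b=|V(K)|$, and take a realisation with class sizes $b_1\ge b_2\ge b_3\ge b_4=\sigma(K)b$. Put
$$\sigma:=\max\{\sigma(K),1/5\},\quad \beta:=(1-\sigma)/3,\quad \alpha:=5\beta/4-\gamma,\quad \eps:=\gamma/7.$$
Then $\delta(H)\ge(1-\alpha)n$ and $3\alpha\le1-3\gamma$.

Suppose that (S) fails. By Farkas' lemma there is $w:V(H)\to\mathbb R$ with negative sum such that
\begin{equation}\label{farkas}
\sum_{i=1}^4 b_iw(q_i)\ge0\quad\text{for every ordered tetrahedron }q_1q_2q_3q_4.
\end{equation}
List the vertices as $v_1,\dots,v_n$ in nondecreasing order of $w$. For $p\in(0,1]$, let $W(p):=w(v_{\lceil pn\rceil})$ and let $V_p$ consist of the first $\lfloor pn\rfloor$ vertices. Then $W$ is nondecreasing, $w\le W(p)$ on $V_p$, and $\int_0^1W<0$.

Put $M:=W(1-\gamma)$. Since $|V_{1-\gamma}|>3\alpha n$, we can greedily extend $v_1$ to a tetrahedron inside $V_{1-\gamma}$. So $b_1w(v_1)+(b-b_1)M\ge0$. As $w(v_1)\le M$ and $b_1\ge b/4$, this gives $M\ge0$ and $W\ge-3M$.

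For $x\in[0,1]$ let $p:=3\beta-\beta x-\gamma$ and $q:=3\beta+\sigma x-\gamma$. We have $p\ge2\beta-\gamma=8\alpha/5+3\gamma/5$. Since $\sigma\ge1/5$ implies $4\sigma\ge3\beta$, we also have
$$3p+4q\ge21\beta-7\gamma\ge\tfrac{84}5\alpha+9\gamma.$$
Apply Lemma~\ref{locate} with $X=V_\eps$, $B=V_p$ and $U=V_q$. By~\eqref{farkas},
$$0\le\frac{(b_1+b_2)W(\eps)+b_3W(p)+b_4W(q)}{b}\le2\beta W(\eps)+\beta W(p)+\sigma W(q).$$
The second inequality holds because $W(\eps)\le W(p)\le W(q)$, while $b_1+b_2\ge2\beta b$ and $b_4\le\sigma b$. Integrating over $x$ gives $\int_{2\beta-\gamma}^{1-\gamma}W\ge-2\beta W(\eps)$. Hence
$$\int_0^1W\ge-3\eps M+(2\beta-\gamma-\eps)W(\eps)-2\beta W(\eps)+\gamma M=4\eps\bigl(M-2W(\eps)\bigr).$$
The integral is negative, so $W(\eps)>M/2$. But then $\int_0^1W\ge-3\eps M+(1-\eps)M/2\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1}, \ref{main2} and \ref{main3}]
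Let $\delta$ be $3/4$, $\theta(K)$ or $11/15$ respectively, and let $H$ be as in Theorem~\ref{lang}. In each case $\delta\ge\theta(K)\ge2/3$, so Proposition~\ref{space} gives (S). Write $L:=L(K,H)$.

Suppose that $u$ and $v$ are distinct vertices of $\Ext(e)$ for some edge $e$. Map a nonempty class of $K$ to $u$, and map the other three classes to the vertices of $e$. Moving one vertex of the first class from $u$ to $v$ gives another homomorphism, under which $v$ has exactly one preimage. Every vertex $v$ lies in some set $\Ext(e)$, and this set has at least $3\gamma n$ elements, so (C) holds. Subtracting the two index vectors shows that
\begin{equation}\label{tr1}
\ub_u-\ub_v\in L\quad\text{whenever }u,v\in\Ext(e).
\end{equation}
Next, any two vertices $u$ and $v$ lie in a tetrahedron. Map the classes of a realisation to its four vertices, and then exchange the classes sent to $u$ and $v$. This changes the index vector by the difference of the two class sizes times $\ub_u-\ub_v$. So, if $\gcd(K)$ is defined,
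\begin{equation}\label{tr2}
\gcd(K)(\ub_u-\ub_v)\in L\quad\text{for all }u,v\in V(H).
\end{equation}

Each index vector has coordinate sum $b$, and $b$ divides $n$. To prove (D) it therefore suffices to show that $\ub_u-\ub_v\in L$ for all $u$ and $v$. For Theorem~\ref{main2} this is~\eqref{tr2}. For Theorem~\ref{main1}, fix $v$ and let $A:=\{u:\ub_u-\ub_v\in L\}$. By~\eqref{tr1} and Lemma~\ref{link} we have $A=V(H)$.

For Theorem~\ref{main3}, let $K=K(b_1,\dots,b_4)$. The $b_i$ are not all equal, so $\gcd(K)$ is defined. The images of the vectors $\ub_u-\ub_v$ generate a subgroup $\Gamma$ of $\Z^{V(H)}/L$. By~\eqref{tr2}, this subgroup is finite and its exponent divides $\gcd(K)$. Suppose that $\Gamma\ne0$. Then there is a surjective homomorphism $\chi:\Gamma\to\Z_p$ for some prime $p$ dividing $\gcd(K)$. Fix a vertex $v_0$. The function $f(v):=\chi(\ub_v-\ub_{v_0})$ is not constant.

All the $b_i$ are congruent modulo $p$, so all the sums $b_i+b_j$ are congruent to $2b_1$. As $\gcd^+(K)=1$, the prime $p$ is odd and does not divide $b_1$. For any two tetrahedra $q_1q_2q_3q_4$ and $q'_1q'_2q'_3q'_4$ we have $\sum_ib_i(\ub_{q_i}-\ub_{q'_i})\in L$. Applying $\chi$ and dividing by $b_1$ gives $\sum_if(q_i)=\sum_if(q'_i)$. This contradicts Lemma~\ref{odd}.
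\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
Let $K'$ consist of $\lceil2/\gamma\rceil$ disjoint copies of $K$ and one isolated vertex. Then $\sigma(K')\le\sigma(K)$. Moving the isolated vertex between classes shows that $\gcd(K')=1$. Delete fewer than $|V(K')|$ vertices of $H$ to make its order divisible by $|V(K')|$, and apply Theorem~\ref{main2} to $K'$. The copies of $K$ in the resulting packing miss at most $\gamma n$ vertices of $H$.
\end{proof}

\section{Outline of the proofs}\label{sec:outline}

Lemma~\ref{link} has a short direct proof. In Lemmas~\ref{locate} and~\ref{odd} we are given a set $X$ of linear size, and must show that tetrahedra $xx'yz$ with $x,x'\in X$ cannot be absent for too many pairs $yz$.

We pass to a limit of counterexamples. There each pair of vertices receives a random colour, and the probability that a triple is an edge depends on its vertices and on the colours of its three pairs. We can then choose $x$ and $x'$ so that their links are described by the same function. Each vertex $y$ defines a directed graph $R_y$ on the colours: there is an arc from $a$ to $a'$ if $xx'y$ can be an edge when $xy$ and $x'y$ have colours $a$ and $a'$. The absence of a tetrahedron $xx'yz$ says that the colour pairs which make $xyz$ an edge form an independent set in the product of $R_y$ and $R_z$. Colours on pairs are used in a similar way in the study of quasirandom hypergraphs; see Reiher, R\"odl and Schacht~\cite{RRS} and Lamaison~\cite{Lam}.

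The codegree condition applies to the pair $xy$ whatever its colour, so we may test it on colours of our choice. We make two such choices. The first uses colours of large degree in $R_y$, averaged over $y$. It proves Lemma~\ref{locate} when $B$ is large, and it also proves Lemma~\ref{odd}. The second uses a triangle in a single graph $R_y$, or else the fact that there are no such triangles. It proves Lemma~\ref{locate} when $B$ is small.

\section{Hypergraph limits and twin systems}\label{sec:limits}

Let $I=[0,1]$, and write $|\cdot|$ for Lebesgue measure on powers of $I$. All sets and functions below are measurable.

\begin{defn}\label{twin}
Let $\alpha>0$. Let $Y$ be a copy of $I$, equipped with the measure $\mu:=|\cdot|/\alpha$, and let $F\subseteq Y^2$ be a symmetric set of \emph{forbidden} pairs. Consider jointly measurable families of sets $R_y\subseteq I^2$ and $S_{yze}\subseteq I^2$, for $y,z\in Y$ and $e\in I$, where $S_{zye}$ is the transpose of $S_{yze}$. Put
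$$r(y):=|R_y|\quad\text{and}\quad\ell_{yze}(a):=|\{b:(a,b)\notin S_{yze}\}|.$$
These families form a \emph{twin system} if the following hold.
\begin{enumerate}
\item[(T1)] $\int_Y(1-r)\,d\mu\le1$.
\item[(T2)] $\int_Y\int_I\ell_{yze}(a)\,de\,d\mu(z)\le1$ for almost every $(y,a)$.
\item[(T3)] For almost every $(y,z)\in F$ and $e\in I$, the set of $(a,a',b,b')$ with
$$(a,a')\in R_y,\qquad(b,b')\in R_z,\qquad(a,b),(a',b')\in S_{yze}$$
has measure zero.
\end{enumerate}
\end{defn}

We use the Aldous--Hoover--Kallenberg representation theorem in the following form; see~\cite[Chapter 7]{K} or~\cite{A}. Consider a random $3$-graph on $\mathbb N$ whose vertices carry labels from a finite set $C$. Suppose that its law is invariant under finite permutations, and that its restrictions to disjoint vertex sets are independent. Then there are functions $c:I\to C$ and $W:I^6\to I$ which generate this law as follows. Take independent uniform variables $\xi_i$ and $\xi_{ij}=\xi_{ji}$ in $I$. Give vertex $i$ the label $c(\xi_i)$, and include each triple $ijk$ independently with probability
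$$W(\xi_i,\xi_j,\xi_k,\xi_{ij},\xi_{ik},\xi_{jk}).$$
The function $W$ is such that this expression is symmetric in $i$, $j$ and $k$.

\begin{lemma}\label{limit}
Fix $\alpha,\eps>0$, a finite set $C$ and a symmetric set $\mathcal F\subseteq C^2$. Suppose that for infinitely many $n$ we have a $3$-graph $H_n$ of order $n$ with $\delta(H_n)\ge(1-\alpha)n$, a labelling $c_n:V(H_n)\to C$, and a set $X_n$ of at least $\eps n$ vertices. Suppose also that $H_n$ has no tetrahedron $xx'yz$ with $x,x'\in X_n$ and $(c_n(y),c_n(z))\in\mathcal F$.

Then there are a partition $(Y_i)_{i\in C}$ of $Y$ and a twin system with $F=\bigcup_{(i,j)\in\mathcal F}Y_i\times Y_j$ such that, along a subsequence, $|c_n^{-1}(i)|/(\alpha n)\to\mu(Y_i)$ for every $i\in C$.
\end{lemma}

\begin{proof}
By refining the labels we may assume that they record membership of $X_n$. Sample an infinite sequence of independent uniform vertices of $H_n$, and record their labels and which triples of them are edges. Along a subsequence, these random labelled $3$-graphs on $\mathbb N$ converge in distribution. The limit satisfies the hypotheses of the representation theorem, so let $c$ and $W$ represent it. Put $Y_i:=c^{-1}(i)$, and let $X\subseteq I$ be the set of points whose label indicates membership of $X_n$. The sets $Y_i$ have the required measures, and $|X|\ge\eps$.

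Define
$$D(x,y,a):=\int\bigl(1-W(x,y,z,a,b,e)\bigr)\,dz\,db\,de.$$
Then $\int D^m$ is the limiting probability that none of the triples $\{1,2,j\}$ with $3\le j\le m+2$ is an edge. By the codegree condition this is at most $\alpha^m$. Since this holds for every $m$, we have $D\le\alpha$ almost everywhere.

Write $W_x(y,z,a,b,e):=W(x,y,z,a,b,e)$ and $Q_{xx'h}(y,a,a'):=W(x,x',y,h,a,a')$. For functions $Q$, $P$ and $P'$ with values in $I$, let
$$T(Q,P,P'):=\int Q(y,a,a')\,Q(z,b,b')\,P(y,z,a,b,e)\,P'(y,z,a',b',e),$$
where the integral is over $(y,z)\in F$ and $a,a',b,b',e\in I$, with Lebesgue measure. The excluded tetrahedra have probability zero in the limit. So $T(Q_{xx'h},W_x,W_{x'})=0$ for almost every $(x,x',h)\in X^2\times I$.

The space $L^1(I^5)$ is separable. Hence for almost every $x_0\in X$, each of the sets
$$X^{(j)}:=\{x\in X:\|W_x-W_{x_0}\|_1<1/j\},\qquad j\in\mathbb N,$$
has positive measure. Fix such an $x_0$ for which also $D(x_0,y,a)\le\alpha$ for almost every $(y,a)$. For each $j$ choose $x_j,x'_j\in X^{(j)}$ and $h_j\in I$ outside the null sets above. Then $Q_j:=Q_{x_jx'_jh_j}$ satisfies
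$$\int Q_j\ge1-\alpha\quad\text{and}\quad T(Q_j,W_{x_0},W_{x_0})\le2/j.$$

Pass to a subsequence along which $Q_j$ converges weakly in $L^2(I^3)$ to a function $Q$. Then $0\le Q\le1$ and $\int Q\ge1-\alpha$. The two factors of $Q_j(y,a,a')Q_j(z,b,b')$ depend on disjoint sets of variables. Testing against product functions shows that this product converges weakly to $Q(y,a,a')Q(z,b,b')$. Therefore $T(Q,W_{x_0},W_{x_0})=0$. The sets
$$R_y:=\{(a,a'):Q(y,a,a')>0\},\qquad S_{yze}:=\{(a,b):W_{x_0}(y,z,a,b,e)>0\}$$
now satisfy (T1)--(T3).
\end{proof}

\section{Ingredients of the proof}\label{sec:ingredients}

Fix a twin system. We call the points of $I$ \emph{colours}, and regard $R_y$ as a directed graph on them. Two colours are \emph{adjacent} in $R_y$ if they are joined by an arc in at least one direction. The outdegree and indegree of a colour $a$ are
$$d_y^+(a):=|\{a':(a,a')\in R_y\}|,\qquad d_y^-(a):=|\{a':(a',a)\in R_y\}|.$$
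Both functions have mean $r(y)$.

\subsection{Two consequences of the missing tetrahedra}

\begin{prop}\label{basic}
For almost every $(y,z)\in F$ and $e\in I$, the functions $\ell:=\ell_{yze}$ and $\ell':=\ell_{zye}$ have the following properties.
\begin{enumerate}[(i)]
\item For almost every pair $a,a'$ adjacent in $R_y$, there are sets $P,P'\subseteq I$ of measures $\ell(a)$ and $\ell(a')$, in some order, such that almost every arc of $R_z$ starts in $P$ or ends in $P'$. In particular,
$$(1-\ell(a))(1-\ell(a'))\le1-r(z)\quad\text{and}\quad\ell(a)+\ell(a')\ge r(z).$$
\item For almost every $(a,b')\in I^2$, we have $\ell(a)\ge d_z^-(b')$ or $\ell'(b')\ge d_y^+(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S:=S_{yze}$. For (i), we may assume that $(a,a')\in R_y$. By (T3) and Fubini's theorem we can take $P=\{b:(a,b)\notin S\}$ and $P'=\{b':(a',b')\notin S\}$.

For (ii), fix $a$ and $b'$. The pairs $(a',b)$ which complete a configuration as in (T3) form the product of the two sets
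$$\{a':(a,a')\in R_y,\ (a',b')\in S\}\quad\text{and}\quad\{b:(b,b')\in R_z,\ (a,b)\in S\}.$$
For almost every $(a,b')$, one of these sets is therefore null. If it is the first, then $\ell'(b')\ge d_y^+(a)$. If it is the second, then $\ell(a)\ge d_z^-(b')$.
\end{proof}

\subsection{Colours of large degree}
Define
$$\rho(y):=\max\left\{0,\ r(y)-\frac{1-r(y)}{15}\right\},$$
and write $\rho(U):=\int_U\rho\,d\mu$ for $U\subseteq Y$. By (T1),
\begin{equation}\label{mass}
\mu(U)-\tfrac{16}{15}\le\rho(U)\le\mu(U).
\end{equation}
Our main inequality is the following.

\begin{lemma}\label{quad}
For every $U\subseteq Y$,
$$\iint_{F\cap U^2}\rho(y)\rho(z)\,d\mu(y)\,d\mu(z)\le\tfrac43\,\rho(U).$$
\end{lemma}

We first find the colours on which to test (T2). Suppose that $\rho=\rho(y)>0$, and let $d$ be either $d_y^+$ or $d_y^-$. Call a pair of colours $(a_1,a_2)$ \emph{$d$-heavy} if either
\begin{itemize}
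\item $d(a_1)\ge3\rho/2$, or
\item $a_1$ and $a_2$ are adjacent in $R_y$, with $d(a_1)\ge\rho$ and $d(a_1)+d(a_2)\ge2\rho$.
\end{itemize}

\begin{prop}\label{heavy}
The set of $d$-heavy pairs has positive measure.
\end{prop}

\begin{proof}
Write $r=r(y)$. If $r=1$, then almost every pair is heavy. So let $r<1$, and suppose that the heavy pairs form a null set. The essential supremum $\Delta$ of $d$ then satisfies $\rho<r\le\Delta\le3\rho/2$.

For almost every $a$ with $d(a)\ge\rho$, almost every colour $a'$ adjacent to $a$ has $d(a')<2\rho-d(a)$. These colours $a'$ have measure at least $d(a)$, so
$$r\le d(a)\bigl(2\rho-d(a)\bigr)+\bigl(1-d(a)\bigr)\Delta.$$
Letting $d(a)$ tend to $\Delta$ gives $r-\rho\le(\Delta-\rho)(1-2\Delta)$. In particular $\Delta<1/2$. Since $\Delta-\rho\le\Delta/3$, we obtain
$$\frac{1-r}{15}=r-\rho\le\frac{\Delta(1-2\Delta)}3<\frac{1-\Delta}{15}\le\frac{1-r}{15},$$
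where the strict inequality holds because $10\Delta^2-6\Delta+1>0$. This is a contradiction.
\end{proof}

The next proposition compares two heavy pairs. For $h\in[1,3/2]$ and $x=(x_1,x_2)$, define the weighted mean
$$\langle x\rangle_h:=\left(h-\tfrac12\right)x_1+\left(\tfrac32-h\right)x_2.$$
Note that $x_1$ has at least as much weight as $x_2$.

\begin{prop}\label{game}
Let $h,k\in[1,3/2]$, and put $(h_1,h_2):=(h,2-h)$ and $(k_1,k_2):=(k,2-k)$. Let $x_1,x_2,w_1,w_2\ge0$. Suppose that
\begin{enumerate}[(a)]
\item $x_1+x_2\ge1$ if $h<3/2$, and $w_1+w_2\ge1$ if $k<3/2$;
\item $x_i\ge k_j$ or $w_j\ge h_i$ for all $i,j\in\{1,2\}$, where we omit $i=2$ if $h=3/2$, and omit $j=2$ if $k=3/2$.
\end{enumerate}
Then $\langle x\rangle_h+\langle w\rangle_k\ge3/2$.
\end{prop}

\begin{proof}
By (b) and symmetry we may assume that $x_1\ge k$.

Suppose first that $h=3/2$ or $x_2\ge k$. Then $\langle x\rangle_h\ge k$, while (a) gives $\langle w\rangle_k\ge(3/2-k)(w_1+w_2)\ge3/2-k$. This proves the claim. So we may assume that $h<3/2$ and $x_2<k$. By (b), $w_1\ge2-h$.

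Suppose next that $k=3/2$ or $w_2\ge2-h$. Then $\langle w\rangle_k\ge2-h$ and $\langle x\rangle_h\ge(h-1/2)k\ge h-1/2$, which again proves the claim.

In the remaining case $k<3/2$ and $w_2<2-h\le w_1$. By (b), $x_2\ge2-k$. Hence $\langle x\rangle_h\ge\langle(k,2-k)\rangle_h\ge1$, and $\langle w\rangle_k\ge(w_1+w_2)/2\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{quad}]
We may assume that $\rho>0$ on $U$. Given $y\in U$, choose a $d_y^+$-heavy pair $(a_1,a_2)$ uniformly at random, as Proposition~\ref{heavy} permits, and put $h:=\min\{3/2,\,d_y^+(a_1)/\rho(y)\}$. Let $e\in I$ be uniform and independent of this choice. For $z\in Y$ define
$$\Lambda^+(y,z):=\mathbb E\,\bigl\langle(\ell_{yze}(a_1),\ell_{yze}(a_2))\bigr\rangle_h.$$
Define $\Lambda^-(y,z)$ in the same way, using $d_y^-$. The random pair has an absolutely continuous distribution, and neither this distribution nor $h$ depends on $z$ or $e$. So (T2) gives
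\begin{equation}\label{budget}
\int_Y\Lambda^\pm(y,z)\,d\mu(z)\le1\quad\text{for almost every }y\in U.
\end{equation}

Now let $(y,z)\in F\cap U^2$. Choose $(a_1,a_2)$, $h$ and $e$ as above. Independently choose a uniform $d_z^-$-heavy pair $(b_1,b_2)$, and put $k:=\min\{3/2,\,d_z^-(b_1)/\rho(z)\}$. Set
$$x_i:=\ell_{yze}(a_i)/\rho(z),\qquad w_j:=\ell_{zye}(b_j)/\rho(y).$$
For almost every $(y,z)$, the hypotheses of Proposition~\ref{game} hold with probability one. Indeed, if $h<3/2$ then $a_1$ and $a_2$ are adjacent, and if $k<3/2$ then $b_1$ and $b_2$ are adjacent. As $r\ge\rho$, condition (a) follows from Proposition~\ref{basic}(i), applied to $(y,z)$ and to $(z,y)$. Also $d_y^+(a_i)\ge h_i\rho(y)$ and $d_z^-(b_j)\ge k_j\rho(z)$ for all indices which are not omitted. So (b) follows from Proposition~\ref{basic}(ii).

Multiply the conclusion of Proposition~\ref{game} by $\rho(y)\rho(z)$ and take expectations. This gives
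$$\rho(y)\Lambda^+(y,z)+\rho(z)\Lambda^-(z,y)\ge\tfrac32\rho(y)\rho(z).$$
By~\eqref{budget}, the integral of the left side over $F\cap U^2$ is at most $2\rho(U)$. The lemma follows.
\end{proof}

\subsection{Triangles of colours}

\begin{lemma}\label{triangle}
Suppose that $B\subseteq U\subseteq Y$ and $B\times U\subseteq F$. Put $s:=\mu(B)$ and $t:=\mu(U)$. If $s>1$, then
$$t\le\max\left\{\tfrac{21}8,\ 4-\tfrac34s\right\}.$$
\end{lemma}

\begin{proof}
Call $R_y$ \emph{triangle-free} if its triples of pairwise adjacent colours form a null set.

Suppose first that $R_y$ fails to be triangle-free for a set of $y\in B$ of positive measure. By Fubini's theorem we can choose $y\in B$ and pairwise adjacent colours $a_1,a_2,a_3$ with two properties. Each $(y,a_i)$ satisfies (T2), and each of the three pairs of colours satisfies Proposition~\ref{basic}(i) for almost every $(z,e)\in U\times I$.

For such $(z,e)$, let $u_1\ge u_2\ge u_3$ be the numbers $1-\ell_{yze}(a_i)$ in decreasing order. We have
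$$u_1+2u_2\le1+\tfrac94u_1u_2.$$
To see this, note that both sides are linear in $u_2\in[0,u_1]$. At the endpoints the inequality reads $u_1\le1$ and $(1-3u_1/2)^2\ge0$. Since $u_1u_2\le1-r(z)$, it follows that
$$\sum_{i=1}^3\ell_{yze}(a_i)\ge\tfrac94r(z)-\tfrac14.$$
Integrating over $U\times I$ and using (T1) and (T2), we get $3\ge9(t-1)/4-t/4$. Thus $t\le21/8$.

Now suppose that $R_z$ is triangle-free for almost every $z\in B$. Consider such a $z$, and sets $P,P'$ such that almost every arc of $R_z$ starts in $P$ or ends in $P'$. We claim that
\begin{equation}\label{cover}
|P|+|P'|\ge2r(z)-\tfrac14.
\end{equation}
Let $\Delta$ be the essential supremum of the degrees in the adjacency graph of $R_z$. Then $r(z)\le(|P|+|P'|)\Delta$, which proves~\eqref{cover} if $\Delta\le1/2$. Suppose that $\Delta>1/2$. For almost every colour, almost every arc has an end outside the neighbourhood of that colour. Taking colours with degree tending to $\Delta$ gives $r(z)\le2\Delta(1-\Delta)$. Hence
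$$2r(z)-|P|-|P'|\le r(z)\left(2-\tfrac1\Delta\right)\le2(1-\Delta)(2\Delta-1)\le\tfrac14,$$
which proves~\eqref{cover}.

By (T1) we have $\int_Br\,d\mu\ge s-1>0$. So we can choose $y\in B$ and an arc $(a,a')$ of $R_y$ outside the exceptional null sets, as before. Use Proposition~\ref{basic}(i) on all of $U$, together with~\eqref{cover} on $B$. By (T2) and (T1),
$$2\ge\int_B\left(2r-\tfrac14\right)d\mu+\int_{U\sm B}r\,d\mu\ge(s-1)+(t-1)-\frac s4.$$
Thus $t\le4-3s/4$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{locate}}
Suppose that for some fixed $\alpha$ and $\eps$ there are arbitrarily large counterexamples. Label the vertices according to membership of $B$ and $U$, and apply Lemma~\ref{limit}. We obtain a twin system and sets $B\subseteq U\subseteq Y$ with $B\times U\subseteq F$. Their measures $s\le t$ satisfy $s\ge8/5$ and $3s+4t>84/5$. In particular $t>12/5$.

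If $s\le2$, then $t>21/5-3s/4\ge27/10$. This contradicts Lemma~\ref{triangle}.

So $s>2$. Every pair in $U^2$ with at least one coordinate in $B$ is forbidden. Hence Lemma~\ref{quad} gives $\rho(U)^2-\rho(U\sm B)^2\le4\rho(U)/3$. By~\eqref{mass} we have $\rho(U)\ge t-16/15>4/3$ and $\rho(U\sm B)\le t-s$. Therefore
\begin{equation}\label{st}
\left(t-\tfrac{16}{15}\right)\left(t-\tfrac{12}5\right)\le(t-s)^2.
\end{equation}
Put $\tau:=t-12/5>0$, so that~\eqref{st} reads $\tau^2+4\tau/3\le(t-s)^2$. This forces $t-s>\tau$, so $\eta:=12/5-s$ is positive. Now~\eqref{st} becomes $4\tau/3\le2\tau\eta+\eta^2$. But $s>2$ gives $\eta<2/5$, and $3s+4t>84/5$ gives $\eta<4\tau/3$. Hence
$$2\tau\eta+\eta^2<\tfrac25\left(2\tau+\tfrac43\tau\right)=\tfrac43\tau,$$
a contradiction. \qed

\subsection{Proof of Lemma~\ref{odd}}
Let $\alpha:=4/15$, and consider a counterexample $(H,f)$. Since $p$ is odd, we may add a constant to $f$ so that it sums to zero on every tetrahedron. Then $f$ is constant on each set $\Ext(e)$. Every vertex lies in such a set, so each value of $f$ is taken at least $(1-3\alpha)n=n/5$ times.

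We claim that $f$ takes at least three values. Otherwise it takes exactly two, and we let $A$ be a level set with $|A|\le n/2$. The numbers $|Q\cap A|$, over all tetrahedra $Q$, are congruent modulo $p$. Every pair has a neighbour outside $A$, so there is an edge with exactly two vertices in $A$ and an edge with exactly one. Extending these edges gives a tetrahedron with two or three vertices in $A$, and a tetrahedron with one or two. As $p\ge3$, both have two vertices in $A$, and hence so does every tetrahedron. Then no edge avoids $A$, so a pair outside $A$ has codegree at most $n/2$. This contradiction proves the claim.

By the claim, $f$ takes some value $a$ for which $|f^{-1}(-a)|\le n/3$. If there are arbitrarily large counterexamples, we may assume that they all have the same $a$. Apply Lemma~\ref{limit} with the labelling $f$, the set $f^{-1}(a)$ as $X_n$, and
$$\mathcal F:=\{(i,j)\in\Z_p^2:2a+i+j\ne0\}.$$
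Put $m_i:=\rho(Y_i)$ and $m:=\rho(Y)$. If $i\ne-a$, then $(i,i)\in\mathcal F$, so Lemma~\ref{quad} with $U=Y_i$ gives $m_i\le4/3$. Also $m_{-a}\le\mu(Y_{-a})\le1/(3\alpha)=5/4$. Lemma~\ref{quad} with $U=Y$ now gives
$$\tfrac43m\ge m^2-\sum_{i\in\Z_p}m_im_{-2a-i}\ge m^2-\tfrac43m.$$
So $m\le8/3$. However,~\eqref{mass} gives $m\ge15/4-16/15=161/60>8/3$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{link}}
Let $\alpha:=1/4-\gamma$, and suppose that every set $\Ext(e)$ lies inside $A$ or outside $A$. Define the \emph{parity} of a tetrahedron $Q$ to be $|Q\cap A|$ modulo two. Then tetrahedra which share an edge have the same parity.

We claim that the same holds for tetrahedra which share a pair $uv$. Otherwise there are tetrahedra $uvxy$ and $uvzz'$ such that exactly one of $x$ and $y$ lies in $A$, while $z$ and $z'$ lie on the same side. The sets $\Ext(uvx)$ and $\Ext(uvy)$ contain $y$ and $x$ respectively. So they lie on opposite sides and are disjoint. If some vertex $w$ lay in both $\Ext(uvx)$ and $\Ext(uvz)$, then the tetrahedra $uvxy$, $uvxw$, $uvzw$ and $uvzz'$ would all have the same parity. So these two sets are disjoint, and likewise so are $\Ext(uvy)$ and $\Ext(uvz)$.

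We thus have three disjoint subsets of $N(uv)$, each of size at least $|N(uv)|-2\alpha n$. This gives $|N(uv)|\le3\alpha n<3n/4$, a contradiction which proves the claim.

Give each pair the parity of the tetrahedra containing it. The three pairs in an edge have the same parity. Any two pairs $uv$ and $uw$ have a common neighbour $z$, so both have the parity of $uz$. It follows that all pairs, and hence all tetrahedra, have the same parity.

Choose $a\in A$ and $a'\notin A$, and a set $Z$ of at most three other vertices such that $4$ divides $n-1-|Z|$. Since $\delta(K_4^3,n)=3n/4+o(n)$ by~\cite{KM,LM2}, both $H-Z-a$ and $H-Z-a'$ have perfect tetrahedron packings. These packings have equal size, so they cover the same number of vertices of $A$ modulo two. But the two numbers differ by one, a contradiction. \qed

\section{Concluding remarks}\label{sec:conc}

\subsection{The remaining complete $4$-partite $3$-graphs}
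We expect the lower bounds in Table~\ref{tab} to be correct in every row.

\begin{conj}\label{conj}
Every complete $4$-partite $3$-graph $K$ with $\gcd^+(K)=1$ satisfies $\delta(K,n)=2n/3+o(n)$.
\end{conj}

By the argument of Section~\ref{sec:reduction}, two improvements would suffice. One is to prove Lemma~\ref{odd} at codegree $2n/3+o(n)$. The other is to show that this codegree forces a perfect fractional tetrahedron packing. The latter would imply that codegree $5n/9+o(n)$ forces a tetrahedron, as one sees by adding a set of $n/4$ vertices, with all triples meeting it, to a tetrahedron-free $3$-graph on $3n/4$ vertices. That bound is true~\cite{BCL}, but we know no proof of it without a computer. Our method gives $7/12$ in place of $5/9$.

\subsection{Almost-perfect packings}
Proposition~\ref{ex2} concerns a single vertex, and Theorem~\ref{rooted} shows that it has no analogue for linearly many vertices above codegree $7n/12+o(n)$. So Mycroft's construction may still be extremal for almost-perfect packings. For the tetrahedron, his construction and Theorem~\ref{almost} place the threshold between $5n/8$ and $11n/16$, up to $o(n)$. Equality with the lower bound would imply the Czygrinow--Nagle conjecture.

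\end{document}
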